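\documentclass[3p,sort&compress]{elsarticle}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\AND}{\mathrm{AND}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\begin{frontmatter}
\title{A short proof that only AND requires $n$ exact quantum queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambainis, Gruska and Zheng showed that an $n$-bit Boolean function has
{\em exact quantum query complexity} $n$ if and only if it is isomorphic to
$\AND_n$. Their proof is a long case analysis that starts from three-bit
algorithms found by semidefinite programming. In this paper, we give a short
and self-contained proof. It consists of a counting argument modulo 2, a single
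two-query algorithm, and an application of the pigeonhole principle.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The {\em exact quantum query complexity} $Q_E(f)$ of a Boolean function $f$ is
the number of queries that a quantum algorithm needs in order to find $f(x)$
with certainty (see \cite{BdW02}). The basic saving in this model is that the
XOR of two bits costs just one query \cite{CEMM98}. Algorithms that go beyond
this trick were found by Montanaro, Jozsa and Mitchison \cite{MJM11} and by
Ambainis, Iraids and Smotrovs \cite{AIS13}, and Ambainis \cite{Amb13} obtained
a superlinear advantage for a total function. At the low end of the scale,
the total functions computable with one query are known \cite{CYL20}, and those
computable with two queries depend on at most six variables \cite{Li26}.

This paper concerns the high end. Beals et al.~\cite{BBC+01} proved that
$Q_E(\AND_n)=n$. Montanaro et al.~\cite{MJM11} showed that for $n=3$ no other
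function, up to isomorphism, is this hard. To do so they turned numerical
solutions of semidefinite programs into exact algorithms. They also gave
numerical evidence for $n=4$. Ambainis, Gruska and Zheng \cite{AGZ15} then
settled the question for all $n$: {\em $Q_E(f)=n$ holds exactly when $f$ is
isomorphic to $\AND_n$.} Their argument is the only proof of this theorem that
we know of. It uses the three-bit results of \cite{MJM11}, the algorithms of
\cite{AIS13} for the EXACT and THRESHOLD families, and a separate theorem on
read-once functions. It then goes through the possible patterns of negations
in the subfunctions of $f$.

We prove the same theorem without any of these results and without that case
analysis. The proof has three stages. First, a function that accepts an even
number of inputs needs at most $n-1$ queries. Second, a function that accepts
an odd number of inputs can be shifted so that these inputs sum to zero. After
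the shift, finding {\em any} two unequal bits leads back to the even case, and
one algorithm handles all the remaining three-bit functions. Third, for
$n\geq4$ the pigeonhole principle completes the induction.

Several ingredients come from earlier work. From \cite{AGZ15} we keep the plan
of an induction through subfunctions, the use of XOR queries in it, and the
observation that subfunctions of AND type and of OR type cannot overlap.
Lemma~\ref{lem:pair} is the basic step of the EXACT algorithm of \cite{AIS13},
and Lemma~\ref{lem:and} is due to \cite{BBC+01}; we include both proofs.
Counting accepted inputs modulo 2 is a classical tool for decision trees
\cite{RV76}, and Theorem~\ref{thm:even} may well be folklore. What we add is
the shift and its two uses, in Theorems~\ref{thm:three} and~\ref{thm:main}.

Section~2 fixes the notation and recalls the known tools. Sections~3 and~4
treat even and odd functions. Section~5 proves the main theorem, and Section~6
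concludes.

\section{Preliminaries}

\subsection{Boolean functions}

Throughout, $n\geq1$ and $f:\{0,1\}^n\to\{0,1\}$ is total. We identify
$\{0,1\}^n$ with $\mathbb{F}_2^n$, write $|x|$ for the Hamming weight of $x$,
and put $S_f=f^{-1}(1)$. Two functions are {\em isomorphic} if one is obtained
from the other by permuting variables, negating some variables, and possibly
negating the output. Thus $f$ is isomorphic to $\AND_n$ if and only if it takes
one of the values $0,1$ on exactly one input.

\begin{definition}
We call $f$ {\em even} if $|S_f|$ is even, and {\em odd} otherwise.
\end{definition}

Every input $x=x_1\cdots x_n$ is given an extra bit $x_0=0$. A {\em pair} always
means $(i,j)$ with $0\leq i<j\leq n$. For $n\geq 2$, let $f_{x_i=x_j}$ and
$f_{x_i\neq x_j}$ be the $(n-1)$-bit functions obtained from $f$ by
substituting $x_i$ and $\neg x_i$, respectively, for $x_j$. Their inputs
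correspond bijectively to the inputs of $f$ with $x_i=x_j$ and with
$x_i\neq x_j$. For $i=0$ they are the usual subfunctions with $x_j$ fixed.

\subsection{Exact quantum query algorithms}

A quantum query algorithm starts in a fixed state and alternates
input-independent unitaries with queries. Each basis state carries an index
$i\in\{0,\ldots,n\}$, and a query multiplies it by $(-1)^{x_i}$. A final
measurement in this basis determines the output. The least number of queries
with which the output always equals $f(x)$ is $Q_E(f)$. As usual, we allow
intermediate measurements, since they can be deferred without increasing the
worst-case number of queries. Isomorphic functions have the same complexity.

For any pair $(i,j)$, one query takes $(\ket i+\ket j)/\sqrt2$ to
$\pm(\ket i+(-1)^{x_i\oplus x_j}\ket j)/\sqrt2$, which reveals $x_i\oplus x_j$
\cite{CEMM98}. We call this a {\em comparison}. Comparing $x_0$ with $x_j$ reads
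$x_j$, so $Q_E(f)\leq n$. Starting an algorithm with a comparison gives, for
$n\geq2$ and every pair $(i,j)$,
\begin{equation}\label{eq:split}
Q_E(f)\leq 1+\max\{Q_E(f_{x_i=x_j}),\,Q_E(f_{x_i\neq x_j})\}.
\end{equation}

\subsection{Two known tools}

\begin{lemma}[\cite{BBC+01}]\label{lem:and}
$Q_E(\AND_n)=n$.
\end{lemma}
\begin{proof}
Since $(-1)^{x_i}=1-2x_i$, the final amplitudes of a $t$-query algorithm are
multilinear polynomials in $x$ of degree at most $t$. In an exact algorithm for
$\AND_n$, take a basis state whose final amplitude is nonzero on $1\cdots1$.
It has output 1, so its amplitude vanishes on every other input. This amplitude
is therefore a nonzero multiple of $x_1\cdots x_n$, and $t\geq n$.
\end{proof}

\begin{lemma}[\cite{AIS13}]\label{lem:pair}
There is a one-query algorithm that, on every $x\in\{0,1\}^3$, either returns a
pair $(i,j)$ with $x_i\neq x_j$ or correctly reports that $|x|\neq2$.
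\end{lemma}
\begin{proof}
The linear map
\begin{equation}
\sum_{i=0}^3 v_i\ket i\ \longmapsto\
\frac12\Big(\sum_{i=0}^3v_i\Big)\ket{*}
+\frac12\sum_{0\leq i<j\leq3}(v_i-v_j)\ket{i,j}
\end{equation}
extends to a unitary, because
$|\sum_i v_i|^2+\sum_{i<j}|v_i-v_j|^2=4\sum_i|v_i|^2$.
Make a query on the state $\frac12\sum_{i=0}^3\ket i$, so that
$v_i=\frac12(-1)^{x_i}$. Then apply the map and measure. The amplitude of
$\ket{i,j}$ vanishes if $x_i=x_j$. The amplitude of $\ket*$ is $1-|x|/2$, which
vanishes if $|x|=2$.
\end{proof}

\section{Even Boolean functions}

\begin{theorem}\label{thm:even}
If $f$ is an even $n$-bit Boolean function, then $Q_E(f)\leq n-1$.
\end{theorem}
\begin{proof}
We use induction on $n$.

{\bf BASIS}: An even function of one bit is constant.

{\bf INDUCTION}: Let $n\geq2$. Every input satisfies either none or two of
the conditions
\[
x_0\neq x_1,\qquad x_0\neq x_2,\qquad x_1\neq x_2 .
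\]
So the three numbers of inputs in $S_f$ that satisfy these conditions have an
even sum, and one of them is even. For the corresponding pair,
$f_{x_i\neq x_j}$ is even. As $f$ is even, so is $f_{x_i=x_j}$. Now
Eq.~(\ref{eq:split}) gives $Q_E(f)\leq1+(n-2)$.
\end{proof}

\section{Odd Boolean functions}

\begin{definition}
An odd function $f$ is {\em centered} if $\bigoplus_{a\in S_f}a=0\cdots0$.
\end{definition}

\begin{lemma}\label{lem:center}
Every odd function can be made centered by negating some of its variables. If
$f$ is a centered function of $n\geq2$ bits, then
$Q_E(f_{x_i\neq x_j})\leq n-2$ for every pair $(i,j)$.
\end{lemma}
\begin{proof}
Let $f$ be odd and let $h=\bigoplus_{a\in S_f}a$. The function
$x\mapsto f(x\oplus h)$ accepts the inputs $a\oplus h$ with $a\in S_f$. Since
their number is odd, their sum is $h\oplus h=0\cdots0$.

If $f$ is centered, then $\bigoplus_{a\in S_f}(a_i\oplus a_j)=0$ for every
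pair $(i,j)$. This says that $f_{x_i\neq x_j}$ is even, so
Theorem~\ref{thm:even} applies to it.
\end{proof}

\begin{theorem}\label{thm:three}
If $f$ is a $3$-bit Boolean function with $|S_f|=3$, then $Q_E(f)\leq2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:center} we may assume that $f$ is centered. Then $S_f$ consists
of three distinct vectors with sum zero, which are the nonzero vectors of a
two-dimensional subspace of $\mathbb{F}_2^3$. Hence there is a nonempty
$T\subseteq\{1,2,3\}$ such that
\begin{equation}\label{eq:plane}
f(x)=1\quad\Longleftrightarrow\quad x\neq000\ \mbox{ and }\ \bigoplus_{t\in T}x_t=0 .
\end{equation}
Spend the first query on the algorithm of Lemma~\ref{lem:pair}.
\begin{enumerate}
\item[1)] If it returns a pair with $x_i\neq x_j$, evaluate $f_{x_i\neq x_j}$.
By Lemma~\ref{lem:center} this takes at most one more query.
\item[2)] Otherwise $|x|\neq2$, so $x=000$ or $x_1\oplus x_2\oplus x_3=1$. In
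both situations Eq.~(\ref{eq:plane}) gives
$f(x)=\bigoplus_{t\in\{1,2,3\}\setminus T}x_t$. This is the XOR of at most two
bits, so it also takes at most one more query.\qedhere
\end{enumerate}
\end{proof}

\section{General $n$-bit Boolean functions}

\begin{theorem}[\cite{AGZ15}]\label{thm:main}
For every $n\geq1$, an $n$-bit Boolean function $f$ satisfies $Q_E(f)=n$ if and
only if it is isomorphic to $\AND_n$.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:and}. For the other, let $Q_E(f)=n$. Then $f$ is
odd by Theorem~\ref{thm:even}. We use induction on $n$.

{\bf BASIS}: Let $n\leq3$. Negating the output if necessary, we may assume that
$|S_f|\leq2^{n-1}$. Then either $|S_f|=1$, or $n=3$ and $|S_f|=3$.
Theorem~\ref{thm:three} excludes the latter.

{\bf INDUCTION}: Let $n\geq4$, and assume without loss of generality that $f$ is
centered. Eq.~(\ref{eq:split}) and Lemma~\ref{lem:center} force
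$Q_E(f_{x_i=x_j})=n-1$ for every pair $(i,j)$. By the induction hypothesis, $f$
is therefore constant on each hyperplane
\[
H_{ij}=\{x\in\{0,1\}^n : x_i=x_j\}
\]
apart from exactly one exceptional input. Any two of these hyperplanes share at
least $2^{n-2}\geq4$ inputs, and at most two of those are exceptional for one
hyperplane or the other. So the constant is the same for all pairs; call it
$c$. Thus every $H_{ij}$ contains exactly one input with $f(x)\neq c$.

But any two inputs $a,b$ lie in a common $H_{ij}$. Indeed, the list
$(a_0,b_0),\ldots,(a_n,b_n)$ has $n+1\geq5$ entries from the four-element set
$\{0,1\}^2$, so two entries are equal. Hence exactly one input in $\{0,1\}^n$
has $f(x)\neq c$, and $f$ is isomorphic to $\AND_n$.
\end{proof}

\begin{corollary}[\cite{AGZ15}]
The fraction of $n$-bit Boolean functions with $Q_E(f)\leq n-1$ tends to $1$ as
$n\to\infty$.
\end{corollary}
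\begin{proof}
A function isomorphic to $\AND_n$ is determined by one input and its value
there. So at most $2^{n+1}$ of the $2^{2^n}$ functions need $n$ queries.
\end{proof}

\section{Conclusion}

We have given a short proof of the theorem of Ambainis, Gruska and Zheng. Their
results on the exact quantum query complexity of symmetric, monotone and
read-once functions are special cases of it.

The proof also shows what an algorithm with $n-1$ queries looks like. An even
function is computed by comparisons alone. For an odd function that is not
isomorphic to $\AND_n$, the algorithm centers the function and compares two bits,
chosen so that $f_{x_i=x_j}$ is not isomorphic to $\AND_{n-1}$. It repeats this
until the bits differ, which leaves an even function, or until three variables
remain. On every run, at most one query is not a comparison, namely the one from
Lemma~\ref{lem:pair}. Comparisons alone would not suffice: an odd function has
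degree $n$ over $\mathbb{F}_2$, and this degree is a lower bound on the depth of
a decision tree that queries parities \cite{MJM11}.

\begin{thebibliography}{10}

\bibitem{Amb13}
A.~Ambainis, Superlinear advantage for exact quantum algorithms, in: Proceedings
of the 45th ACM STOC, 2013, pp.~891--900. arXiv:1211.0721.

\bibitem{AGZ15}
A.~Ambainis, J.~Gruska, S.~Zheng, Exact quantum algorithms have advantage for
almost all Boolean functions, Quantum Information and Computation 15 (2015)
435--452. arXiv:1404.1684.

\bibitem{AIS13}
A.~Ambainis, J.~Iraids, J.~Smotrovs, Exact quantum query complexity of EXACT and
THRESHOLD, in: Proceedings of the 8th TQC, 2013, pp.~263--269. arXiv:1302.1235.

\bibitem{BBC+01}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, R.~de~Wolf, Quantum lower bounds by
polynomials, Journal of the ACM 48 (2001) 778--797.

\bibitem{BdW02}
H.~Buhrman, R.~de~Wolf, Complexity measures and decision tree complexity: a
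survey, Theoretical Computer Science 288 (2002) 21--43.

\bibitem{CYL20}
W.~Chen, Z.~Ye, L.~Li, Characterization of exact one-query quantum algorithms,
Physical Review A 101 (2020) 022325. arXiv:1912.03493.

\bibitem{CEMM98}
R.~Cleve, A.~Ekert, C.~Macchiavello, M.~Mosca, Quantum algorithms revisited,
Proceedings of the Royal Society of London A 454 (1998) 339--354.

\bibitem{Li26}
Y.~Li, Two exact quantum queries use at most six variables, 2026.
arXiv:2610.34079.

\bibitem{MJM11}
A.~Montanaro, R.~Jozsa, G.~Mitchison, On exact quantum query complexity,
Algorithmica 71 (2015) 775--796. arXiv:1111.0475.

\bibitem{RV76}
R.~L.~Rivest, J.~Vuillemin, On recognizing graph properties from adjacency
matrices, Theoretical Computer Science 3 (1976) 371--384.

\end{thebibliography}

\end{document}
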